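\documentclass[a4paper, 11pt]{article}
\title{Blow-analytic invariance of the corank and the index, and the classification of simple and Brieskorn singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{lem}[de]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\WW}{\mathcal{W}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\maketitle

\begin{abstract}
We prove that the corank and the index of a real analytic function germ are blow-analytic invariants, which answers a question of T. Fukui, and we classify the simple singularities and the Brieskorn polynomials in any number of variables up to blow-analytic equivalence. Our invariants come from the expansion at $u=1$ of the equivariant virtual Poincar\'e series of spaces of truncated arcs.
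\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Kuo}, T.-C. Kuo proposed to classify real analytic function germs up to homeomorphisms which become analytic after modifications. Few invariants of this blow-analytic equivalence are known. T. Fukui used in \cite{Fuk} the orders of a germ along analytic arcs. In \cite{KoP}, S. Koike and A. Parusi\'nski defined zeta functions from the Euler characteristics of spaces of truncated arcs, and classified the Brieskorn polynomials $\pm x_1^{p_1} \pm \cdots \pm x_n^{p_n}$ for $n=2$ and, apart from some special series, for $n=3$.

Much more is known for a stronger relation. In \cite{GF-MI}, G. Fichou replaced the Euler characteristic with the virtual Poincar\'e polynomial $\beta \in \Z[u]$ of C. McCrory and A. Parusi\'nski (\cite{MCP-VB}). The resulting zeta functions are invariants of Nash germs under semialgebraic equivalences \emph{which preserve the multiplicities of the Jacobian determinants} of the modifications. For this relation, he proved that the corank and the index of the Hessian are invariants (\cite{GF-CI}), as a partial answer to T. Fukui, who had asked whether the corank is a blow-analytic invariant. For the same relation, he classified the simple singularities (\cite{GF-S}), and J.-B. Campesato classified the Brieskorn polynomials (\cite{Cam}). The condition on the Jacobians is essential in these proofs: without it, the virtual Poincar\'e polynomials of the pieces of an arc space get multiplied by unknown powers of $u$. G. Fichou noticed in \cite{GF-ZF} that, in the Nash setting, the value at $u=1$ survives, and asked whether it is a blow-analytic invariant.

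Here we prove the three results for the blow-analytic equivalence of analytic germs, with neither a semialgebraicity assumption nor a condition on the Jacobians.
\begin{itemize}
\item Blow-analytically equivalent singular germs have the same corank and the same index (theorem \ref{thcorank}).
\item A germ which is blow-analytically equivalent to a simple singularity is analytically equivalent to it (theorem \ref{thsimple}).
\item Two Brieskorn polynomials are blow-analytically equivalent if and only if they have the same exponents and, for each even exponent which is not a multiple of an odd one, the same number of positive signs (theorem \ref{thbrieskorn}).
\end{itemize}
We also show that the values at $u=1$ are blow-analytic invariants (theorem \ref{thinv}). The literature contains several variants of the definition of blow-analytic equivalence. As in \cite{KoP}, our modifications are isomorphisms outside the zero sets of the germs, and we take them to be dominated by finite sequences of blowings-up (definition \ref{defba}).

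The new invariant uses the involution $t \mapsto -t$ on arcs, which already appears in the zeta functions of \cite{GF-E}, and the equivariant virtual Poincar\'e series that F. Priziac obtained from the Borel construction in \cite{Pri}. This series has at most a simple pole at $u=1$. Its constant term is sensitive to a product with an affine space, but we correct it by a derivative of the virtual Poincar\'e polynomial of the fixed points. The corrected number $\Lambda$ (definition \ref{deflambda}) is unchanged by a product with a representation of trace zero. Now, over an even arc, the fibre of the map induced by a modification on truncated arcs is a representation of trace zero, whatever the Jacobian is (lemma \ref{lemfibres}). This is why $\Lambda$ is a blow-analytic invariant.
\\

The text is arranged in the following way.

In section \ref{seclambda}, we state the properties of the equivariant virtual Poincar\'e series that we need and define $\Lambda$.

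Arc spaces on analytic modifications are not semialgebraic. In section \ref{secanalytic}, we therefore extend $\Lambda$ to sets defined by polynomials whose coefficients are analytic functions on a compact manifold. This rests on the approximation theorem of \cite{CRS}. Nash approximation was previously applied to blow-analytic questions by G. Fichou and M. Shiota (\cite{FS}).

In section \ref{secinv}, we prove the invariance theorem. We then single out some combinations of arc spaces whose invariants are easy to compute (definition \ref{defzeta}).

Section \ref{secappl} contains the proofs of the three results above.

From now on, $G$ is the group of order two and homology has coefficients in $\Z/2\Z$. A \emph{representation} is a space $V=\R^r$ on which $G$ acts by changing the signs of some of the coordinates. We write $\delta(V)$ for the trace of the involution on $V$, and use the same notation for $G$-stable linear subspaces.

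\section{An additive invariant of $\AS$-sets equipped with an involution} \label{seclambda}

\subsection{The equivariant virtual Poincar\'e series}

An $\AS$-set is a Boolean combination of arc-symmetric semialgebraic subsets of a real projective space. Zariski constructible sets and compact Nash manifolds are $\AS$-sets, and so is the image of an $\AS$-set by an injective map with $\AS$-graph (see \cite{KuP}). By a $G$-$\AS$-set, we mean a $G$-stable $\AS$-subset of a representation.

\begin{theo}[\cite{Pri}, sections 5.3 and 6] \label{thpri}
To each $G$-$\AS$-set $X$ one can attach a series $\beta(X;G) \in \Z[[u]]$ in such a way that:
\begin{enumerate}
\item $\beta(X;G)=\beta(Y;G)+\beta(X \setminus Y;G)$ for every $G$-$\AS$-subset $Y$ of $X$;
\item $\beta(\,\cdot\,;G)$ is preserved by equivariant homeomorphisms with $\AS$-graph;
\item if $X$ is compact and nonsingular, then $\beta(X;G)=\sum_q \dim H_q^G(X)\, u^q$, where $H_*^G(X)$ is the homology of the Borel construction $X \times_G EG$;
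\item $\beta(X \times V;G)=u^{\dim V}\beta(X;G)$ for every representation $V$.
\end{enumerate}
\end{theo}

The virtual Poincar\'e polynomial $\beta(X) \in \Z[u]$ has the same properties with the trivial group in place of $G$ (\cite{MCP-VB}, \cite{GF-MI}, \cite{MCP}). Its value at $u=-1$ is the Euler characteristic with compact supports, which we denote by $\chi(X)$.

\begin{lem} \label{lembij}
For both $\beta$ and $\beta(\,\cdot\,;G)$, property 2 holds for all equivariant bijections with $\AS$-graph, and property 3 holds for all compact $G$-stable Nash submanifolds.
\end{lem}

\begin{proof}
Let $\varphi : X \to X'$ be such a bijection. Since it is semialgebraic, there are $G$-stable algebraic sets $Z$, $Z'$ of dimension less than $\dim X$ such that $\varphi$ is continuous on $X \setminus Z$ and $\varphi^{-1}$ is continuous on $X' \setminus Z'$. Put $S := (X \cap Z) \cup \varphi^{-1}(X' \cap Z')$. Then $S$ and $\varphi(S)$ are $G$-$\AS$-sets of smaller dimension, and $\varphi$ is a homeomorphism between their complements. We conclude by induction.

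For the second assertion, we can assume that $X$ has pure dimension. By the Artin--Mazur construction (\cite{BCR}, section 8.4), $X$ lifts by a Nash diffeomorphism onto a union of nonsingular connected components of the normalization of its Zariski closure. This lift is unique, hence equivariant.
\end{proof}

\subsection{The invariant $\Lambda$}

\begin{lem} \label{lempole}
For every $G$-$\AS$-set $X$, the series $p_X := (1-u)\beta(X;G)$ is a polynomial, and $p_X(1)=\beta(X^G)(1)$.
\end{lem}

\begin{proof}
Suppose first that $X$ is compact and nonsingular. We have $H_*^G(X,X^G)=H_*(X/G,X^G)$, so that $H_q^G(X) \cong H_q^G(X^G)$ for $q>\dim X$. The dimension of this space is the sum of the Betti numbers of the compact Nash manifold $X^G$, that is $\beta(X^G)(1)$. This proves the lemma for $X$.

In general, take an equivariant resolution of the projective Zariski closure of $X$. Outside $G$-$\AS$-sets of smaller dimension, $X$ is isomorphic to a union of connected components of this resolution. Since $p_X$ and $\beta(X^G)$ are additive in $X$, the result follows by induction on the dimension.
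\end{proof}

\begin{de} \label{deflambda}
For a $G$-$\AS$-set $X$, we define the integers
$$e(X) := \beta(X)(1) \qquad \text{and} \qquad \Lambda(X) := 2\,\beta(X^G)'(1)-p_X'(1),$$
where the prime denotes the derivative with respect to $u$.
\end{de}

\begin{prop} \label{propprod}
The numbers $e$ and $\Lambda$ are additive and are preserved by equivariant bijections with $\AS$-graph. For every representation $V$,
\begin{equation} \label{eqprod}
e(X \times V)=e(X), \qquad \Lambda(X \times V)=\Lambda(X)+\delta(V)\, e(X^G).
\end{equation}
In particular, $e(V)=1$ and $\Lambda(V)=\delta(V)$.
\end{prop}

\begin{proof}
Only the formula for $\Lambda(X \times V)$ needs a proof. Suppose that $G$ fixes $a$ coordinates of $V$ and changes the sign of the $b$ others. Then $\beta((X \times V)^G)=u^a\beta(X^G)$ and $p_{X \times V}=u^{a+b}p_X$. By lemma \ref{lempole}, $\Lambda$ increases by $(2a-(a+b))\,e(X^G)$. Finally, $p_X=1$ and $\Lambda(X)=0$ when $X$ is a point.
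\end{proof}

\begin{ex}
Let $X$ be the sphere $\mathbb{S}^{k-1}$ with the antipodal action. Then $e(X)=2$ for every $k \geq 1$, whereas $p_X=1-u^k$ and $\Lambda(X)=k$.
\end{ex}

\section{Extension to constructible sets with analytic coefficients} \label{secanalytic}

\subsection{$B$-constructible sets}

We regard a real projective space as the algebraic set of orthogonal projectors of rank one. In this section, $B$ and $B'$ denote finite products of real projective spaces, possibly reduced to a point, on which $G$ acts trivially.

Let $\OO(B)$ be the ring of analytic functions on $B$. It is an excellent Noetherian ring of finite dimension, whose $\R$-points are the points of $B$ and whose completed local rings at these points are the rings of Taylor series (see \cite{ABR}, chapter VIII).

\begin{de}
Let $V$ be a representation, with coordinates $x$. A $B$-constructible set is a $G$-stable subset of $B \times V$ which is a Boolean combination of zero sets of elements of $\OO(B)[x]$. A $B$-bijection between $Y \subset B \times V$ and $Y' \subset B \times V'$ is an equivariant bijection over $B$ whose graph in $B \times V \times V'$ is $B$-constructible.

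We call $Y$ regular if it is compact and is the set of $\R$-points of a $G$-stable closed subscheme of $\mathrm{Spec}\, \OO(B)[x]$ which is regular at these points.
\end{de}

A regular set $Y$ is a compact analytic $G$-manifold, whose components may have different dimensions. We define $e(Y)$ and $\Lambda(Y)$ by the formulas of definition \ref{deflambda}, applied to the Poincar\'e polynomials of $Y$ and $Y^G$ and to the Poincar\'e series of $H^G_*(Y)$.

\begin{prop} \label{propext}
The numbers $e$ and $\Lambda$ extend uniquely from the regular sets to additive functions of $B$-constructible sets which are preserved by $B$-bijections. Moreover:
\begin{enumerate}
\item the formulas (\ref{eqprod}) remain true;
\item if $B$ is a point, we recover the numbers of definition \ref{deflambda};
\item a $B$-constructible subset of $B \times B' \times V$ has the same invariants when it is regarded as a $(B \times B')$-constructible set.
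\end{enumerate}
\end{prop}

\subsection{Construction by resolution and Nash approximation}

The proof of proposition \ref{propext} uses two lemmas.

\begin{lem} \label{lemgen}
Modulo additivity and $B$-bijections over $B \times B'$, every $B$-constructible subset of $B \times B' \times V$ is an integral combination of subsets of spaces $B \times B' \times V'$ which are regular both as $B$-constructible sets and as $(B \times B')$-constructible sets.
\end{lem}

\begin{proof}
Let $A$ be the tensor product of $\OO(B)$ with the ring of polynomial functions on $B'$. By additivity, it suffices to treat the set of $\R$-points of a $G$-stable reduced closed subscheme $\mathcal{Y}$ of $\mathrm{Spec}\, A[x]$. We argue by induction on $\dim \mathcal{Y}$.

Every reduced excellent Noetherian scheme over $\mathbb{Q}$ has a resolution by blowings-up which is functorial for regular morphisms (\cite{Tem}). Applied to the projective closure of $\mathcal{Y}$, this gives a regular projective $A$-scheme with an action of $G$, which we embed equivariantly in the projective space of a representation with coordinates $w_i$. Let $\mathcal{Y}'$ be its open subscheme where $\sum w_k^2$ does not vanish. It contains all the $\R$-points, and the functions $w_iw_j/\sum w_k^2$ embed it as a closed subscheme of an affine space over $A$. Its $\R$-points therefore form a regular $B$-constructible set. Extending scalars from $A$ to $\OO(B \times B')$ does not change the completed local rings at the $\R$-points, so that this set is also regular over $B \times B'$.

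The schemes $\mathcal{Y}$ and $\mathcal{Y}'$ have equivariantly isomorphic dense open subschemes. Their complements have smaller dimension, and the induction hypothesis applies to them.
\end{proof}

\begin{lem} \label{lemapprox}
Let $\Phi : B \to \R^k$ be an analytic map with values in a semialgebraic set $S$. Then $\Phi$ is a $\mathcal{C}^\infty$ limit of Nash maps with values in $S$.
\end{lem}

\begin{proof}
The complement of $S$ is a finite union of sets $\{P=0,\ Q_1>0,\ldots,Q_s>0\}$, none of which meets $\Phi(B)$. Put $q_i := Q_i \circ \Phi$. The Positivstellensatz holds for analytic functions on a compact manifold (\cite{Ruiz}; \cite{ABR}, chapter VIII). For each of these sets, it gives an identity
$$(q_1 \cdots q_s)^{2l}+\sum_{I \subset \{1,\ldots,s\}} \Big(\sum_j b_{I,j}^2\Big) \prod_{i \in I} q_i + b \cdot (P \circ \Phi)=0$$
with $b, b_{I,j} \in \OO(B)$. On a compact Nash manifold, every analytic solution of a system of Nash equations is a $\mathcal{C}^\infty$ limit of Nash solutions (\cite{CRS}). Apply this to the above identities, with unknowns $\Phi$, $b$ and $b_{I,j}$. The identities force the approximations of $\Phi$ to avoid the complement of $S$.
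\end{proof}

\begin{proof}[Proof of proposition \ref{propext}]
Uniqueness follows from lemma \ref{lemgen}.

For the existence, consider the triples $\alpha=(\Phi,S,\mathcal{U})$ in which $\Phi$ is a finite subset of $\OO(B)$, seen as a map $B \to \R^\Phi$, $S$ is a semialgebraic set containing $\Phi(B)$, and $\mathcal{U}$ is a $\mathcal{C}^\infty$ neighbourhood of $\Phi$. They form a directed set, in which one moves forward by enlarging $\Phi$ and strengthening the conditions $S$ and $\mathcal{U}$. For each $\alpha$, choose by lemma \ref{lemapprox} a Nash map $\Phi^\alpha \in \mathcal{U}$ with values in $S$.

Let $Y$ be a $B$-constructible set and fix a formula defining it. For large $\alpha$, replacing the coefficients of this formula by their approximations defines a set $Y^\alpha$. It is an $\AS$-set, because $B$ is compact and the new coefficients are Nash functions. By the Tarski--Seidenberg theorem, a first-order statement about the fibres over $b \in B$ of finitely many $B$-constructible sets is a semialgebraic condition on the values of their coefficients at $b$. If it is true for all $b$, it thus remains true for the approximations when $\alpha$ is large. Consequently, for large $\alpha$, the set $Y^\alpha$ is $G$-stable, two formulas for $Y$ give the same set $Y^\alpha$, and any given partition or $B$-bijection yields a partition or an equivariant bijection with $\AS$-graph.

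Suppose that $Y$ is regular, and let $F_1,\ldots,F_k$ generate the ideal of the corresponding scheme. For $y \in Y$, there are a set of indices $I$ and a polynomial $g \in \OO(B)[x]$ such that $g(y) \neq 0$, the differentials of the $F_i$, $i \in I$, are independent at $y$, and $gF_j=\sum_{i \in I} g_{ij}F_i$ for all $j$, with $g_{ij} \in \OO(B)[x]$. Finitely many such systems cover $Y$. These identities, as well as a bound for $|x|$ on $Y$, persist for large $\alpha$. Hence $Y^\alpha$ lies in an arbitrarily small neighbourhood of $Y$, where it is locally defined by the equations $F_i^\alpha=0$, $i \in I$. By the implicit function theorem, $Y^\alpha$ is a compact Nash manifold, and the orthogonal projection onto $Y$ restricts to an equivariant diffeomorphism $Y^\alpha \to Y$. By lemma \ref{lembij}, $e(Y^\alpha)=e(Y)$ and $\Lambda(Y^\alpha)=\Lambda(Y)$.

Lemma \ref{lemgen} now shows that $e(Y^\alpha)$ and $\Lambda(Y^\alpha)$ are eventually constant for every $B$-constructible set $Y$. We take these constants as $e(Y)$ and $\Lambda(Y)$. Additivity, invariance and assertion 1 follow from proposition \ref{propprod}. Assertion 2 follows from uniqueness, and assertion 3 from lemma \ref{lemgen}.
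\end{proof}

\subsection{Families of affine spaces}

\begin{prop} \label{propaffine}
Let $Y \subset B \times V$ and $Y' \subset Y \times W$ be $B$-constructible sets, where $V$ and $W$ are representations. Suppose that every fibre $Y'_y \subset W$, $y \in Y$, is a nonempty affine subspace. Suppose also that its direction $L_y$ is the kernel of $C(y,w)$ for all $w \in Y'_y$, where $C$ is a matrix of polynomials with coefficients in $\OO(B)$.

Then $e(Y')=e(Y)$. If moreover $\delta(L_y)=0$ for all $y \in Y^G$, then $\Lambda(Y')=\Lambda(Y)$.
\end{prop}

\begin{proof}
Order the subsets $J$ of the set of coordinates of $W$, and let $w \mapsto w_J$ be the equivariant projection $W \to \R^J$. Let $Y'_J$ be the set of $(y,w) \in Y'$ for which $J$ is the first subset such that $L_y \to \R^J$ is an isomorphism. These sets are $G$-stable, are defined by conditions on the ranks of submatrices of $C$, and form a partition of $Y'$ into unions of fibres.

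Put $Z_J := Y'_J \cap \{w_J=0\}$. Each fibre in $Y'_J$ contains exactly one point $(y,w^0)$ of $Z_J$. Thus $(y,w) \mapsto ((y,w^0),w_J)$ is a $B$-bijection $Y'_J \to Z_J \times \R^J$, and the projection $\bigsqcup_J Z_J \to Y$ is a $B$-bijection. Under the last hypothesis, $\delta(\R^J)=0$ whenever $Z_J^G$ is nonempty. We conclude by (\ref{eqprod}).
\end{proof}

\section{Invariants of blow-analytic equivalence} \label{secinv}

\subsection{Blow-analytic equivalence}

Let $f : (\R^n,0) \to (\R,0)$ be a nonzero analytic germ. An \emph{$f$-modification} is a composition
$$\pi : M=M_r \to M_{r-1} \to \cdots \to M_0=U$$
of blowings-up along closed analytic submanifolds lying over $f^{-1}(0)$, where $U$ is a neighbourhood of the origin. We shrink $U$ whenever necessary.

\begin{de} \label{defba}
Two analytic germs $f,g : (\R^n,0) \to (\R,0)$ are blow-analytically equivalent if there are a germ of homeomorphism $h$ of $(\R^n,0)$, an $f$-modification $\pi$ and a $g$-modification $\pi'$ such that $f=g \circ h$ and the maps $h \circ \pi$ and $h^{-1} \circ \pi'$ are analytic.
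\end{de}

\begin{rem} \label{remlift}
\begin{enumerate}
\item Near a compact set, a nonzero coherent ideal on a real analytic manifold becomes locally monomial after finitely many blowings-up with smooth centres lying over its zero set (\cite{BM}). Apply this successively to the pull-backs of the ideals of the centres of $\pi$. We find that $\pi' : M' \to U'$ can be chosen so that $h^{-1} \circ \pi'=\pi \circ \tau$ for an analytic map $\tau : M' \to M$. The same argument shows that blow-analytic equivalence is transitive.
\item The definition covers every equivalence induced by an analytic isomorphism between two modifications dominated respectively by an $f$-modification and a $g$-modification. The maps need not be semialgebraic, and $\jac h$ may tend to $0$ or to $\infty$ along $f^{-1}(0)$. We do not consider homeomorphisms which fail to be analytic outside $f^{-1}(0)$.
\end{enumerate}
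\end{rem}

Let $T_m := t\R[t]/(t^{m+1})$, with $G$ acting by $t \mapsto -t$. For $\gamma \in T_m^n$, the composition $f \circ \gamma \in T_m$ depends polynomially on $\gamma$. Given a Zariski constructible set $Z$ and a polynomial map $c : Z \to T_m$, we consider the constructible set
$$X_c(f) := \{(\gamma,z) \in T_m^n \times Z \mid f \circ \gamma=c(z)\}.$$
When $Z$ is a point and $c=\pm t^m$, these are the sets which define the zeta functions with signs of \cite{KoP} and \cite{GF-MI}.

\begin{theo} \label{thinv}
Let $f$ and $g$ be blow-analytically equivalent. Then
$$\chi(X_c(f))=\chi(X_c(g)) \qquad \text{and} \qquad e(X_c(f))=e(X_c(g)).$$
If $m$ is even, $Z$ is a $G$-stable subset of a representation and $c$ is equivariant, then we also have
$$\Lambda(X_c(f))=\Lambda(X_c(g)).$$
\end{theo}

The assertion about $\chi$ is essentially that of \cite{KoP}. The proof occupies the next two paragraphs. When the hypotheses of the last assertion are not satisfied, we let $G$ act trivially on everything and disregard what is said about $\delta$ and $\Lambda$.

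We can assume that \emph{$c$ vanishes nowhere}. Indeed, let $Z_0 := c^{-1}(0)$. The part of $X_c(f)$ over $Z_0$ is the complement in $T_m^n \times Z_0$ of a copy of $X_{c'}(f)$, where $c'$ is the second projection of $Z_0 \times (T_m \setminus \{0\})$.

\subsection{Truncated arcs on a modification}

We first embed the manifolds $M_j$. Near the compact fibre over the origin, the ideal of the centre of $M_j \to M_{j-1}$ has finitely many generators, and the relations between them are generated by finitely many analytic row vectors $s$ (Cartan's theorem A). Since the centre is smooth, the ideal of $M_j$ in $M_{j-1} \times \mathbb{P}^{k_j}(\R)$, for some $k_j$, is generated by the equations
\begin{equation} \label{eqblow}
s(x)\,\Pi=0,
\end{equation}
where $\Pi \in \mathbb{P}^{k_j}(\R)$ is a projector. Thus $M_j$ is a closed submanifold of $U \times B_j$, with $B_j := \mathbb{P}^{k_1}(\R) \times \cdots \times \mathbb{P}^{k_j}(\R)$. By Cartan's theorem B, analytic functions on $M_j$ extend to a neighbourhood of $\{0\} \times B_j$ in the ambient Euclidean space, and we use such extensions without comment.

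Fix a large \emph{even} integer $N \geq m$. A \emph{jet} in $M_j$ is a polynomial map $\gamma(t)$ of degree at most $N$ to the ambient space, with $\gamma(0) \in \{0\} \times B_j$, which satisfies the equations of $M_j$ modulo $t^{N+1}$. As $M_j$ is smooth, every jet is the truncation of an analytic arc in $M_j$. Let $F$ denote the pull-back of $f$ and put
$$\XX(M_j) := \{(\gamma,z) \mid \gamma \text{ is a jet in } M_j,\ z \in Z,\ F \circ \gamma \equiv c(z) \bmod t^{m+1}\}.$$
If $\varphi$ is an analytic function, the coefficients of $\varphi \circ \gamma$ are polynomials in the coefficients of $\gamma-\gamma(0)$, with coefficients analytic in $\gamma(0) \in B_j$. Hence $\XX(M_j)$ is $B_j$-constructible. For $j \geq 1$, it is also $B_{j-1}$-constructible, because (\ref{eqblow}) is polynomial in $\Pi$. We use the same notation for $\pi'$, with $g$ in place of $f$.

The next lemma applies to three kinds of maps $\rho : M^\sharp \to M^\flat$: the blowings-up in $\pi$, the blowings-up in $\pi'$, and the map $\sigma := h \circ \pi : M \to U'$. In each case $\rho$ is an isomorphism outside the zero sets of the functions, and every analytic arc in $M^\flat$ which is not contained in the zero set lifts to $M^\sharp$. For $\sigma$, one lifts the arc to $M'$ and applies the map $\tau$ of remark \ref{remlift}. Apart from its last assertion, the lemma is the argument behind the change of variables formula of J. Denef and F. Loeser (\cite{DL}).

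\begin{lem} \label{lemfibres}
For $N$ large, the induced map $\rho_N : \XX(M^\sharp) \to \XX(M^\flat)$ is surjective. Its fibre through $(\gamma,z)$ is the affine space $(\gamma+L(\gamma)) \times \{z\}$, where
$$L(\gamma) := \{\xi \mid \xi \equiv 0 \bmod t^{N/2+1},\quad dE(\gamma)\xi \equiv 0 \text{ and } d\rho(\gamma)\xi \equiv 0 \bmod t^{N+1}\},$$
$\xi$ runs over the polynomial maps of degree at most $N$, and $E$ denotes the equations of $M^\sharp$. The dimension of $L(\gamma)$ is the order of $\jac \rho$ along $\gamma$. If $\rho_N(\gamma,z)$ is fixed by $G$, then $\delta(L(\gamma))=0$.
\end{lem}

\begin{proof}
Surjectivity follows from the lifting of arcs, since $c(z) \neq 0$.

The Jacobian of $\rho$ vanishes only where $F$ does, and $\ord F \circ \gamma \leq m$ on $\XX(M^\sharp)$. By the \L ojasiewicz inequality near the compact fibre over the origin, the order $o(\gamma)$ of $\jac \rho$ along $\gamma$ is bounded independently of $N$. We take $N$ to be at least twice this bound.

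Let $\gamma_1$ and $\gamma_2$ be analytic arcs representing two points of one fibre, and put $o := o(\gamma_1)$. In local coordinates, let $J(t)$ be the Jacobian matrix along $\gamma_1$ and $J^*$ its adjugate. Write $\rho \circ \gamma_2-\rho \circ \gamma_1=t^{N+1}w$. The equation $\rho(\gamma_1+t^{N+1-o}v)=\rho \circ \gamma_2$ is equivalent to
$$t^{-o}\det J \cdot v+t^{N+1-2o}J^*H(t,v)=J^*w$$
with $H$ analytic, and has an analytic solution $v(t)$ by the implicit function theorem. Since $\rho$ is injective outside the zero set, $\gamma_2=\gamma_1+t^{N+1-o}v$. Two jets in one fibre are therefore congruent modulo $t^{N/2+1}$. For such increments, $E$ and $\rho$ agree with their linearizations modulo $t^{N+1}$, which gives the description of the fibre.

In local coordinates, $L(\gamma_1)$ is the kernel of $J$ on $(\R[t]/(t^{N+1}))^n$. If $t^{o_1},\ldots,t^{o_n}$ are the elementary divisors of $J$, this kernel is isomorphic to
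\begin{equation} \label{eqkernel}
\bigoplus_{i=1}^n t^{N+1-o_i}\,\R[t]/(t^{N+1}),
\end{equation}
which has dimension $\sum o_i=o$.

Finally, a $G$-stable fibre is an affine space, so that it contains a fixed jet. This jet is represented by an analytic arc $\gamma_1$ which is a function of $t^2$. The entries of $J$ then belong to $\R\{t^2\}$, and we can diagonalize $J$ over this ring. The $o_i$ are even and the isomorphism with (\ref{eqkernel}) is equivariant. Each summand of (\ref{eqkernel}) is spanned by an even number of consecutive powers of $t$, and so has trace zero.
\end{proof}

\subsection{Proof of the invariance theorem}

\begin{proof}[Proof of theorem \ref{thinv}]
Let $I$ denote $e$ or $\Lambda$. The set $\XX(U)$ is the product of $X_c(f)$ with the space of the coefficients of $t^{m+1},\ldots,t^N$, which has trace zero when $m$ is even. Hence $I(\XX(U))=I(X_c(f))$, and likewise for $g$.

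Consider the projection $\XX(M_j) \to \XX(M_{j-1})$ over the base $B_{j-1}$. By lemma \ref{lemfibres}, its fibres are affine spaces in the jets of the variable $\Pi$. Their directions are obtained by linearizing in $\Pi$ the equations (\ref{eqblow}) and those of $\mathbb{P}^{k_j}(\R)$. Proposition \ref{propaffine} applies, and proposition \ref{propext} (3) allows us to pass from the base $B_{j-1}$ to the base $B_j$. By induction on $j$,
\begin{equation} \label{eqtowers}
I(\XX(M))=I(X_c(f)), \qquad I(\XX(M'))=I(X_c(g)).
\end{equation}

It remains to compare $\XX(M)$ and $\XX(M')$. Let $B$ and $B'$ be their bases, and let $M'_j \subset U' \times B'_j$, $0 \leq j \leq r'$, be the stages of $\pi'$. Using $\sigma_N$, form the fibre products
$$\WW_j := \XX(M) \times_{\XX(U')} \XX(M'_j),$$
so that $\WW_0=\XX(M)$. For $j \geq 1$, the set $\WW_j$ is constructible over $B \times B'_{j-1}$ and over $B \times B'_j$. The fibres of $\WW_j \to \WW_{j-1}$ are fibres of $\XX(M'_j) \to \XX(M'_{j-1})$, and fixed points of $\WW_{j-1}$ map to fixed points of $\XX(M'_{j-1})$. The same argument as above gives
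$$I(\WW_{r'})=I(\XX(M)),$$
the left-hand side being computed over $B \times B'$.

We have $\sigma \circ \tau=\pi'$. Therefore the fibre of $\WW_{r'} \to \XX(M')$ over $(\gamma',z)$ is the fibre of $\sigma_N$ through $(\tau \circ \gamma',z)$, that is $\tau \circ \gamma'+L(\tau \circ \gamma')$. The coefficients of the jet $\tau \circ \gamma'$, and those of the linear equations of $L(\tau \circ \gamma')$, are polynomials in $\gamma'-\gamma'(0)$ with coefficients in $\OO(B')$. Thus $\WW_{r'}$ is $B'$-constructible. Proposition \ref{propext} (3), lemma \ref{lemfibres} and proposition \ref{propaffine} give $I(\WW_{r'})=I(\XX(M'))$. Together with (\ref{eqtowers}), this proves the assertions on $e$ and $\Lambda$.

For $\chi$, we use the Euler characteristic of globally subanalytic sets, which is multiplicative for maps whose fibres all have the same Euler characteristic. Applying lemma \ref{lemfibres} to the stages of $\pi$ and to $\sigma$, we obtain
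$$\chi(\XX(U))=\int_{\XX(M)} (-1)^{\ord_\gamma \jac \pi}\, d\chi, \qquad \chi(\XX(U'))=\int_{\XX(M)} (-1)^{\ord_\gamma \jac \sigma}\, d\chi.$$
Outside the zero set, $\jac \sigma/\jac \pi=(\jac h) \circ \pi$. This function has constant sign, because $h$ is a homeomorphism of a connected open set. Its order along $\gamma$ is therefore even, and the two integrals are equal.
\end{proof}

\subsection{The classes $\zeta_m$}

We now choose the maps $c$. Let $K$ be the Grothendieck group of $G$-stable Zariski constructible subsets of representations, modulo equivariant bijections with constructible graph. When $m$ is odd, we forget all the actions in what follows.

Let $Z_m$ be the representation with coordinates $z_{p,k}$, where $p$ runs over the even divisors of $m$ and $1 \leq k \leq n$, the involution multiplying $z_{p,k}$ by $(-1)^{m/p}$. Put
$$H_m(z) := \sum_{p,k} z_{p,k}^{\,p}.$$
For odd $m$, $Z_m$ is a point and $H_m=0$. If $a$ is an invariant polynomial function on a $G$-stable constructible set $Y$, we set
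$$\langle Y,a \rangle := \big[\{a(y)+H_m(z)=0\}\big]-\big[\{a(y)+H_m(z)=-1\}\big] \in K,$$
both sets being taken in $Y \times Z_m$.

\begin{de} \label{defzeta}
Let $Y_m(f) := \{\gamma \in T_m^n \mid f \circ \gamma \equiv 0 \bmod t^m\}$, and let $a_m(f)$ be the coefficient of $t^m$ in $f \circ \gamma$. We define
$$\zeta_m(f) := \langle Y_m(f),a_m(f) \rangle$$
and, for even $m$, $\lambda_m(f) := \Lambda(\zeta_m(f))$.
\end{de}

The class $\zeta_m(f)$ depends only on the $m$-jet of $f$, and is unchanged by analytic changes of coordinates. Theorem \ref{thinv}, applied to $c=-H_mt^m$ and $c=-(H_m+1)t^m$, gives:

\begin{cor} \label{corinv}
The integers $e(\zeta_m(\pm f))$, $\chi(\zeta_m(\pm f))$ and, for even $m$, $\lambda_m(\pm f)$ are blow-analytic invariants of $f$.
\end{cor}

\begin{rem}
Taking a difference of two level sets in order to simplify the behaviour under sums is the idea of the modified zeta functions of \cite{KoP}, also used in \cite{Cam}. The role of the auxiliary form $H_m$ is to make the classes of diagonal forms equal to classes of representations, as the next lemma shows.
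\end{rem}

\begin{lem} \label{lemrules}
\begin{enumerate}
\item Suppose that $Y=Y_0 \times \R$ and $a(y,w)=b(y)w+b'(y)$, where $b$ vanishes nowhere on $Y_0$. Then $\langle Y,a \rangle=0$. We call such a pair \emph{linear}.
\item Let $V$ be a representation and $a=\sum_{i=1}^k \varepsilon_iy_i^{p_i}$, where $k \leq n$, $\varepsilon_i=\pm 1$, $p_i$ divides $m$, and the $y_i$ are distinct coordinates of $V$, multiplied by $(-1)^{m/p_i}$ under the involution. If some $p_i$ is odd, then $\langle V,a \rangle=0$. Otherwise $\langle V,a \rangle=[V']$, where $V' \subset V$ is defined by the vanishing of the $y_i$ with $\varepsilon_i=1$.
\end{enumerate}
\end{lem}

\begin{proof}
For a linear pair, both level sets project bijectively onto $Y_0 \times Z_m$. Similarly, if $p_i$ is odd, both level sets are graphs over the space of the other variables.

Suppose that all the $p_i$ are even. For even $p$, the polynomial map
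$$(z,y) \mapsto (v,w) := \Big(z-y,\ \frac{z^p-y^p}{z-y}\Big)$$
is a bijection of $\R^2$. Indeed, for fixed $v$, the polynomial $w=\int_0^1 p(y+sv)^{p-1}ds$ is strictly increasing in $y$. This map commutes with $(z,y) \mapsto (-z,-y)$, and $z^p-y^p=vw$.

Match each $y_i$ with $\varepsilon_i=-1$ with its own variable $z_{p_i,k}$, and make this change of variables. The function $a+H_m$ becomes $\sum v_iw_i+R$, where $R$ is a sum of even powers of all the remaining $y_i$ and $z_{p,k}$. The parts of the two level sets where some $v_i$ is nonzero cancel, as for a linear pair. Where all the $v_i$ vanish, the level $-1$ is empty. The level $0$ is the space of the $w_i$ and of the coordinates of $V$ which do not occur in $a$, and this representation is isomorphic to $V'$.
\end{proof}

We write $w_j$ for the coefficient of $t^j$ in $w \in T_m$. For $p \geq 2$, let $T_{m,p} \subset T_m$ be spanned by the $t^j$ with $j \geq m/p$.

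\begin{lem} \label{lemsum}
Let $f=f_0(x)+\sum_{i=1}^k \varepsilon_iw_i^{p_i}$, in $n$ variables in all, with $p_i \geq 2$. Then
$$\zeta_m(f)=\Big\langle Y_m(f_0) \times \prod_i T_{m,p_i},\ \ a_m(f_0)+\sum_{p_i \mid m} \varepsilon_i\, w_{i,m/p_i}^{\,p_i} \Big\rangle.$$
\end{lem}

\begin{proof}
The right-hand side is the contribution of the part of $Y_m(f)$ where $p_i \ord w_i \geq m$ for all $i$. Partition the rest according to the first index $i$ such that $p_i \ord w_i<m$, and to the order $j$ of $w_i$. The coefficient of $w_i$ of index $m-(p_i-1)j>j$ does not occur in $f \circ \gamma$ modulo $t^m$. It occurs linearly in $a_m(f)$, with the factor $\varepsilon_ip_iw_{i,j}^{p_i-1} \neq 0$. All these pieces are therefore linear.
\end{proof}

\section{Applications to the classification of real analytic germs} \label{secappl}

\subsection{The corank and the index}

\begin{theo} \label{thcorank}
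Let $f,g : (\R^n,0) \to (\R,0)$ be blow-analytically equivalent analytic germs. If $f$ is singular at the origin, then so is $g$, and their Hessians have the same number of positive eigenvalues and the same number of negative eigenvalues. In particular, $f$ and $g$ have the same corank and the same index.
\end{theo}

\begin{proof}
We have $\zeta_1(f)=[\R^n]$ if $df(0)=0$, and $\zeta_1(f)=0$ otherwise. By corollary \ref{corinv}, $g$ is singular.

Choose coordinates in which the quadratic part $Q$ of $f$ is diagonal, with $p$ coefficients $1$ and $q$ coefficients $-1$. For $\gamma=\gamma_1t+\gamma_2t^2$, we have $f \circ \gamma=Q(\gamma_1)t^2$ in $T_2$. By lemma \ref{lemrules} (2), $\zeta_2(f)$ is the class of the representation obtained from $T_2^n$ by removing $p$ coordinates of $\gamma_1$. Its trace is $n-(n-p)$. Hence
$$\lambda_2(f)=p \qquad \text{and, likewise,} \qquad \lambda_2(-f)=q.$$
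We conclude by corollary \ref{corinv}.
\end{proof}

\begin{ex}
Consider the germs
$$x_1^2+\cdots+x_p^2-x_{p+1}^2-\cdots-x_{p+q}^2+x_{p+q+1}^3+\cdots+x_n^3, \qquad p+q<n.$$
Each of them is topologically equivalent to a coordinate function. By theorem \ref{thcorank}, no two of them are blow-analytically equivalent.
\end{ex}

\subsection{Simple singularities}

By the splitting lemma, a singular germ is analytically equivalent to $Q+f_0$, where $Q$ is a nondegenerate quadratic form and $f_0$ is a germ of order at least three in the remaining variables. The germ is \emph{simple} if there is no remaining variable or if $f_0$ is equivalent to one of
$$\pm x^k \ (k \geq 3), \qquad x^2y \pm y^r \ (r \geq 3), \qquad x^3 \pm y^4, \qquad x^3+xy^3, \qquad x^3+y^5,$$
the first in one variable and the others in two. We use the following facts on germs $f_0(x,y)$ with nonzero cubic part (\cite{Arn}).
\begin{itemize}
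\item The cubic part is linearly equivalent to $x^2y \pm y^3$, $x^2y$ or $x^3$. In the first case, $f_0$ is equivalent to its cubic part.
\item If it is $x^2y$, then either $f_0$ is equivalent to $x^2y \pm y^r$ with $r \geq 4$, or every jet of $f_0$ of order at least three is equivalent to $x^2y$.
\item If it is $x^3$, let $b_1$, $b_2$, $b_3$ be the coefficients of $y^4$, $xy^3$, $y^5$. Then $f_0$ is equivalent to $x^3+\sign(b_1)y^4$ if $b_1 \neq 0$, to $x^3+xy^3$ if $b_1=0 \neq b_2$, and to $x^3+y^5$ if $b_1=b_2=0 \neq b_3$.
\end{itemize}

\begin{theo} \label{thsimple}
Let $f$ be a simple germ and let $g$ be any analytic germ. Then $f$ and $g$ are blow-analytically equivalent if and only if they are analytically equivalent.
\end{theo}

\begin{proof}
Suppose that $f$ and $g$ are blow-analytically equivalent. By theorem \ref{thcorank}, we can write $f=Q+f_0$ and $g=Q+g_0$ with the same $Q$, where $f_0$ and $g_0$ have the same number of variables. If this number is zero, there is nothing to prove.

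In each of the cases below, we remove linear pieces from $(Y_m(f_0),a_m(f_0))$ until we are left with a pair $(V,a)$ in which $V$ is a representation. When $m$ is even, $a$ will be as in lemma \ref{lemrules} (2). By lemmas \ref{lemsum} and \ref{lemrules}, we then have
$$\beta(\zeta_m(f))=u^l\, \theta_m(f_0), \qquad \theta_m(f_0) := \beta(\langle V,a \rangle),$$
where $l$ depends only on $Q$ and $m$. The same holds for $g$, $-f$ and $-g$. By corollary \ref{corinv}, the polynomials $\theta_m(f_0)$ and $\theta_m(g_0)$ agree at $u=1$ and at $u=-1$, and so do $\theta_m(-f_0)$ and $\theta_m(-g_0)$. It is therefore enough to check that these values distinguish each simple germ from all the germs, simple or not, which are not equivalent to it. In the computations, $f_0$ denotes an arbitrary germ of order at least three.
\\

\emph{One variable.} Here $f_0=0$ or $f_0=\varepsilon x^k$ with $\varepsilon=\pm 1$. We have $\theta_m(0)=u^m$ for all $m$, and $\theta_m(\varepsilon x^k)=u^m$ for $m<k$. If $k$ is odd, $\theta_k(\varepsilon x^k)=0$. If $k$ is even, $\theta_k(x^k)=u^{k-1}$ and $\theta_k(-x^k)=u^k$. Thus $k$ is the first index at which the values for $f_0$ or $-f_0$ differ from those for $0$, and $\varepsilon$ is determined when $k$ is even.
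\\

\emph{The germs $x^2y+\varepsilon y^r$.} Let $3 \leq m \leq r$, where we allow $r=\infty$, that is $f_0=x^2y$. On the part of $Y_m(f_0)$ where $\ord x=i$ with $2i+1<m$, the only condition on $y$ is $\ord y \geq m-2i \geq 2$, and $a_m=x_i^2y_{m-2i}$. These pieces are linear. We are left with the representation $V=\{\ord x \geq (m-1)/2\}$, whose dimension we denote by $d_m$.

If $m$ is even, then $a=0$ for $m<r$ and $a=\varepsilon y_1^r$ for $m=r$.

If $m=2i+1$, then $a=x_i^2y_1$ for $m<r$. In the plane $(x_i,y_1)$, the levels $0$ and $-1$ have virtual Poincar\'e polynomials $2u-1$ and $u-1$. For $m=r$, we have $a=x_i^2y_1+\varepsilon y_1^r$. The level $0$ gives $u$ if $\varepsilon=1$ and $3u-2$ if $\varepsilon=-1$. The function $s=x_i/y_1^i$ maps the level $-1$ bijectively onto $\{s \in \R \mid s^2+\varepsilon \neq 0\}$, which gives $u$ or $u-2$ respectively. Altogether,
\begin{equation} \label{eqD}
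\theta_m(x^2y+\varepsilon y^r)=\begin{cases}
u^{d_m} & \text{if $m$ is even and either $m<r$ or $\varepsilon=-1$,} \\
u^{d_m-1} & \text{if $m=r$ is even and $\varepsilon=1$,} \\
u^{d_m-1} & \text{if $m<r$ is odd,} \\
(1-\varepsilon)\,u^{d_m-1} & \text{if $m=r$ is odd.}
\end{cases}
\end{equation}
Moreover, $-f_0$ is equivalent to $x^2y-\varepsilon y^r$ when $r$ is even. Hence $r$ is the first index at which the values for $f_0$ or $-f_0$ differ from those for $x^2y$, and $\varepsilon$ is determined.
\\

\emph{The cubic part.} By (\ref{eqD}) and lemma \ref{lemrules} (2), the polynomial $\theta_3(f_0)$ is
$$u^6, \qquad u^5, \qquad 2u^5, \qquad 0, \qquad 0$$
for the cubic parts $0$, $x^2y$, $x^2y-y^3$, $x^2y+y^3$ and $x^3$ respectively. Its values at $\pm 1$ separate all these cases except the last two.

For $f_0=x^2y+y^3$, we have $Y_4=\{y_1=0\}$ and $a_4=x_1^2y_2$. The piece $x_1 \neq 0$ is linear, so that $\theta_4(\pm f_0)=u^6$. If the cubic part is $x^3$, then $Y_4=\{x_1=0\}$ and $a_4=b_1y_1^4$. Thus $\theta_4(f_0)$ is $u^6$ if $b_1>0$ and $u^7$ otherwise, and at least one of $\theta_4(\pm f_0)$ is $u^7$. The type of the cubic part is therefore determined.
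\\

\emph{The cubic part $x^3$.} The last computation also determines whether $b_1$ is positive, negative or zero. If $b_1=0$, then $Y_5=\{x_1=0\}$ and $a_5=b_2x_2y_1^3+b_3y_1^5$. If $b_2 \neq 0$, the piece $y_1 \neq 0$ is linear and $\theta_5=u^8$. If $b_2=0 \neq b_3$, then $\theta_5=0$. If $b_2=b_3=0$, then $\theta_5=u^9$. The value at $-1$ separates these three cases, and this completes the proof.
\end{proof}

\subsection{Brieskorn polynomials}

\begin{theo} \label{thbrieskorn}
Let $f=\sum_{i=1}^n \varepsilon_ix_i^{p_i}$ and $g=\sum_{i=1}^n \varepsilon'_ix_i^{p'_i}$, with all exponents at least $2$ and all coefficients equal to $\pm 1$. Then $f$ and $g$ are blow-analytically equivalent if and only if:
\begin{enumerate}
\item the exponents $p_i$ and $p'_i$ are the same up to order;
\item $\sum_{p_i=p} \varepsilon_i=\sum_{p'_i=p} \varepsilon'_i$ for every even exponent $p$ which is not a multiple of an odd exponent.
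\end{enumerate}
\end{theo}

The blow-analytic classification thus coincides with the arc-analytic one of \cite{Cam}. We need two lemmas. The first will recover the exponents, although the classes $\zeta_m(f)$ vanish whenever $m$ is a multiple of an odd exponent. Put $s(x) := \sign \sin(2\pi x)$, with $\sign 0=0$.

\begin{lem} \label{lemdirichlet}
Let $L$ be an odd positive integer and let $(c_p)_{p \geq 3}$ be integers, almost all zero. If $\sum_p c_p\, s(k/p)=0$ for every positive integer $k$ prime to $L$, then all the $c_p$ vanish.
\end{lem}

\begin{proof}
Suppose that the set $\mathcal{P} := \{p \mid c_p \neq 0\}$ is not empty. Let $2^vR$, with $R$ odd, be a common multiple of $L$ and of the elements of $\mathcal{P}$. Choose $p_0=2^ad \in \mathcal{P}$, with $d$ odd and as large as possible.

If $d \geq 3$, there is an odd primitive Dirichlet character $\psi$ modulo $d$. Indeed, modulo an odd prime power, a faithful character is odd and primitive, and its square is even and primitive unless the modulus is $3$. We take a product of such characters with exactly one odd factor. In this case we let $\eta$ be the trivial character modulo $2^a$. If $d=1$, then $a \geq 2$. We let $\psi$ be trivial and $\eta$ be induced by the nontrivial character modulo $4$. In both cases, $\eta\psi$ is odd.

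Write $\mathbf{e}(x) := \exp(2\pi ix)$. Define $\omega(k) := 0$ if $k$ is not prime to $R$, and otherwise
$$\omega(k) := \overline{\psi}(k) \sum_{b \in (\Z/2^a\Z)^*} \eta(b)\, \mathbf{e}(-bk/2^a).$$
Let $p=2^{a'}d' \in \mathcal{P}$ with $d'$ odd, and write $1/p \equiv \mu/2^{a'}+\mu'/d'$ modulo $\Z$, with $\mu$ odd and $\mu'$ prime to $d'$. For odd $l$, the Chinese remainder theorem expresses $\sum_{k \bmod 2^vR} \omega(k)\,\mathbf{e}(lk/p)$ as the product
$$\Big(\sum_b \eta(b) \sum_{k \bmod 2^v} \mathbf{e}\big(k(l\mu/2^{a'}-b/2^a)\big)\Big)\Big(\sum_{k \in (\Z/R\Z)^*} \overline{\psi}(k)\, \mathbf{e}(l\mu'k/d')\Big).$$
The first factor is $2^v\eta(l\mu)$ if $a'=a$, and $0$ otherwise. Since $\psi$ is primitive, the second factor vanishes unless $d$ divides $d'$. By the choice of $d$, the product vanishes for $p \neq p_0$. For $p=p_0$, the second factor is $\psi(l\mu')$ times a nonzero multiple of the Gauss sum of $\overline{\psi}$. The product is then $C\,\eta\psi(l)$, with $C \neq 0$ independent of $l$.

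The Fourier series $s(x)=\frac{2}{\pi i}\sum_{l \text{ odd}} \mathbf{e}(lx)/l$, summed symmetrically, converges for every $x$. Hence
$$0=\sum_{k \bmod 2^vR} \omega(k) \sum_p c_p\, s(k/p)=\frac{4C}{\pi i}\, c_{p_0} \sum_{l>0 \text{ odd}} \frac{\eta\psi(l)}{l}.$$
The last sum is the value at $1$ of the $L$-function of a nontrivial Dirichlet character. It is nonzero by Dirichlet's theorem, which is a contradiction.
\end{proof}

The second lemma is the triviality theorem of T. Fukui and L. Paunescu (\cite{FP}) for weighted homogeneous families. We include a proof in order to check that the modifications can be chosen as in definition \ref{defba}.

\begin{lem} \label{lemtrivial}
Let $f_\tau$, $\tau \in [-1,1]$, be a polynomial family of weighted homogeneous polynomials, with fixed positive integer weights $w_i$ and degree $d>\max w_i$. If no $f_\tau$ has a critical point in $\R^n \setminus \{0\}$, then $f_{-1}$ and $f_1$ are blow-analytically equivalent.
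\end{lem}

\begin{proof}
Let $D$ be a common multiple of the $2w_i$ and the $2(d-w_i)$. The polynomials
$$\Delta := \sum_i x_i^{D/w_i}, \qquad \Delta_\tau := \sum_i (\partial_if_\tau)^{D/(d-w_i)}$$
have weighted degree $D$ and are positive outside the origin. The vector field
$$\xi_\tau := -\frac{\partial_\tau f_\tau}{\Delta_\tau} \sum_i (\partial_if_\tau)^{D/(d-w_i)-1}\, \partial_i$$
is analytic outside the origin and satisfies $\xi_\tau f_\tau=-\partial_\tau f_\tau$. By homogeneity, $|\xi_\tau\Delta| \leq C\Delta$ for some constant $C$. Its flow from $\tau=-1$ to $\tau=1$ therefore extends to a homeomorphism $h$ of $\R^n$, with $f_{-1}=f_1 \circ h$.

Let $\mathcal{A}$ be the algebra spanned by the functions $x^\alpha/\Delta^k$ with $\sum w_i\alpha_i \geq kD$. These functions are bounded near the origin, and $\mathcal{A}$ is finitely generated by Gordan's lemma. Let $\Phi : \R^n \setminus \{0\} \to \R^l$ be given by generators which include the $x_i$. The derivation $(\Delta_\tau/\Delta)\,\xi_\tau$ maps $\mathcal{A}$ into $\mathcal{A}[\tau]$, and $\Delta_\tau/\Delta \in \mathcal{A}[\tau]$ is bounded below by a positive constant. Hence $\Phi$ carries $\xi_\tau$ to the restriction of a vector field which is analytic near the closure of the image of $\Phi$. The trajectories starting in $\Phi(\{0<\Delta \leq 1\})$ stay in a compact part of this closure. Thus, near the origin, $h=\Psi \circ \Phi$ with $\Psi$ analytic near the closure of $\Phi(\{0<\Delta \leq 1\})$.

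Let $\pi$ be a composition of blowings-up with smooth centres over the origin such that $\Delta \circ \pi$ is locally a monomial times a unit. A bounded quotient of an analytic function by a monomial is analytic. Therefore $\Phi \circ \pi$ and $h \circ \pi$ are analytic. The same argument applies to $h^{-1}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thbrieskorn}]
Suppose that $f$ and $g$ are blow-analytically equivalent. Let $\mathcal{E}$ be the set of positive integers which are divisible by no odd exponent of $f$. By lemmas \ref{lemsum} and \ref{lemrules} (2), $\zeta_m(f)=0$ if $m \notin \mathcal{E}$. If $m \in \mathcal{E}$, then $\zeta_m(f)$ is the class of the representation
$$\bigoplus_{i=1}^n \mathrm{span}\{t^j \mid \kappa_i<j \leq m\}, \qquad \kappa_i := \begin{cases} m/p_i-1 & \text{if $p_i \mid m$ and $\varepsilon_i=-1$,} \\ \lfloor m/p_i \rfloor & \text{otherwise.} \end{cases}$$
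In particular, $\mathcal{E}=\{m \mid e(\zeta_m(f)) \neq 0\}$ is the same for $f$ and $g$.

Let $m=2k \in \mathcal{E}$. The $i$-th summand has trace $(1-(-1)^{\kappa_i})/2$. We have $s(k/p)=(-1)^{\lfloor m/p \rfloor}$ if $p$ does not divide $m$, and $s(k/p)=0$ if it does. Hence
$$n-2\lambda_m(\pm f)=\sum_{i=1}^n s(k/p_i) \pm \sum_{p_i \mid m} (-1)^{m/p_i}\varepsilon_i.$$
By corollary \ref{corinv}, each of the two sums on the right has the same value for $f$ and for $g$.

Let $L$ be the product of the odd exponents of $f$. We have $2k \in \mathcal{E}$ for every $k$ prime to $L$. Lemma \ref{lemdirichlet}, applied to the difference of the first sums, shows that each $p \geq 3$ occurs equally often as an exponent of $f$ and of $g$. So does $p=2$, since both polynomials have $n$ variables. This is condition 1.

Now let $p \in \mathcal{E}$ be even. The exponents which divide $p$ are even and belong to $\mathcal{E}$. For $m=p$, the second sum is $-\sum_{p_i=p} \varepsilon_i$ plus a combination of the analogous sums for the proper divisors of $p$. Condition 2 follows by induction on $p$.
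\\

Conversely, the sign of a monomial with odd exponent is changed by $x_i \mapsto -x_i$. It thus suffices to show that $x^p+y^{kp}+r(z)$ and $x^p-y^{kp}+r(z)$ are blow-analytically equivalent when $p \geq 3$ is odd, $k$ is even and $r$ is a Brieskorn polynomial in the other variables. As in \cite{KoP}, we join them by a weighted homogeneous family, namely
$$f_\tau := x^p+(1-\tau^2)\,xy^{k(p-1)}+\tau y^{kp}+r(z), \qquad \tau \in [-1,1].$$
For $|\tau|<1$, the derivative $\partial_xf_\tau=px^{p-1}+(1-\tau^2)y^{k(p-1)}$ vanishes only where $x=y=0$. Hence no $f_\tau$ has a real critical point other than the origin, and lemma \ref{lemtrivial} applies.
\end{proof}

\end{document}
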